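\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\dist}{\operatorname{dist}}

\title[Combinatorial Calabi flow with surgery]{A direct proof of the convergence of combinatorial Calabi flow with surgery on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhu and Xu proved that the combinatorial Calabi flow with surgery, started from any Euclidean or hyperbolic polyhedral metric on a closed surface, converges exponentially fast after finitely many surgeries. Their proof rests on the discrete uniformization theorem and on a finiteness theorem of Wu. We give a short proof that uses neither. Convergence follows from an elementary bound for cone angles. The finiteness of surgeries follows from a single lemma on ordinary differential equations, which treats finite and infinite time together. The discrete uniformization theorem is obtained as a consequence.
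\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

\subsection{Backgrounds and main results}
Curvature flows are a standard way to find the metric of constant curvature in a conformal class, and their discrete versions turn this search into a computation. Chow-Luo \cite{CL} introduced the combinatorial Ricci flow for circle packings. Luo \cite{L} introduced the combinatorial Yamabe flow for vertex scaling of polyhedral metrics, and Ge \cite{Ge} introduced the corresponding combinatorial Calabi flows. On a fixed triangulation, vertex scaling may make a triangle degenerate. Gu-Luo-Sun-Wu \cite{GLSW} and Gu-Guo-Luo-Sun-Wu \cite{GGLSW} avoided this by flipping edges so as to keep the triangulation Delaunay. They proved the discrete uniformization theorem, which says that each discrete conformal class contains a metric with any admissible curvature. Zhu-Xu \cite{ZX} applied the same surgery to the Calabi flow and obtained the following two theorems.

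\begin{theorem}\label{thmE}
Let $d_0$ be a piecewise linear metric on a closed connected marked surface $(S,V)$, and let $K^*:V\to(-\infty,2\pi)$ satisfy $\sum_iK_i^*=2\pi\chi(S)$. The combinatorial Calabi flow with surgery for $K^*$ starting from $d_0$ exists for all time, undergoes finitely many surgeries, and converges exponentially fast to a metric $d^*$ with curvature $K^*$. Up to scaling, $d^*$ is the only such metric in the discrete conformal class of $d_0$. In particular, the flow $du/dt=\Delta K$ converges in this way to a metric of constant combinatorial curvature.
\end{theorem}

\begin{theorem}\label{thmH}
Let $d_0$ be a piecewise hyperbolic metric on a closed connected marked surface $(S,V)$, and let $K^*:V\to(-\infty,2\pi)$ satisfy $\sum_iK_i^*>2\pi\chi(S)$. The combinatorial Calabi flow with surgery for $K^*$ starting from $d_0$ exists for all time, undergoes finitely many surgeries, and converges exponentially fast to the unique metric with curvature $K^*$ in the discrete conformal class of $d_0$. In particular, if $\chi(S)<0$, the flow $du/dt=\Delta K$ converges in this way to a hyperbolic metric on $S$.
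\end{theorem}

The proof in \cite{ZX} imports its two hard steps. The flow is bounded because a convex potential has a critical point, and the critical point is supplied by the discrete uniformization theorem. The finiteness of surgeries is quoted from Wu's thesis \cite{Wu1}. Wu \cite{Wu2} later gave a detailed proof of finiteness for piecewise analytic $C^1$ vector fields, such as that of the Yamabe flow, by constructing convergent series solutions near the limit and comparing the flow with them.

We replace both steps by short direct arguments.
\begin{enumerate}
\item The Delaunay inequalities force the cone angle at a vertex $i$ to be at most $Ce^{-(u_i-\min u)}$, where $u$ is the conformal factor (Lemma \ref{angle}). This bounds the flow without any knowledge of a limit.
\item If the Delaunay inequalities of some edges become equalities infinitely often, then their defects decay faster than every exponential, and hence vanish (Lemma \ref{ode}). No series solution is constructed, and the vector field need not be $C^1$.
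\end{enumerate}
From the theory of discrete conformality we quote only the description of a conformal class by finitely many Delaunay cells (Theorem \ref{cells}). The definition of the flow is built on this description, which says nothing about curvature. The required properties of the Laplace operator are proved here, in both geometries at once.

Several ideas come from earlier work. The passage from a proper potential to exponential convergence follows \cite{Ge,ZX}. Lemma \ref{angle} is a quantitative form of the degeneration analysis in \cite{GLSW,GGLSW}. Variational proofs of discrete uniformization were given by Springborn \cite{Sp} and Prosanov \cite{Pr}; see also Bobenko-Lutz \cite{BL}. From \cite{Wu2} we take the use of the coordinates $e^{-2u_i}$, the estimate of errors by the distance to a cell, and the stepwise improvement of a decay rate. For switching of piecewise analytic systems in finite time, see also Sussmann \cite{Su}. Lemma \ref{ode} combines two classical devices, Carleman linearization \cite{Ca} and ascending chains of ideals of Lie derivatives (see for example \cite{NY}).

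\subsection{Notations and definitions}
A marked surface $(S,V)$ is a closed connected surface $S$ with a set $V$ of $n\geq1$ points. A piecewise linear (PL) or piecewise hyperbolic (PH) metric on $(S,V)$ is a flat or hyperbolic cone metric whose cone points lie in $V$. Metrics and triangulations are considered up to isotopy fixing $V$. Triangulations have vertex set $V$ and need not be simplicial, so the corners $i,j,k$ of a triangle may lie at the same vertex. All triangulations of $(S,V)$ have the same numbers of edges and triangles.

Set $\varepsilon=0$ for PL metrics and $\varepsilon=1$ for PH metrics. To an edge of length $l$ we attach the numbers
\[
s=\begin{cases} l/2, & \varepsilon=0,\\ \sinh(l/2), & \varepsilon=1,\end{cases}
\qquad c=\sqrt{1+\varepsilon s^2},\qquad \tau=\frac{\varepsilon s^2}{c^2}.
\]
Vertex scaling by $u\in\R^V$ replaces $s_{ij}$ by $e^{u_i+u_j}s_{ij}$ \cite{L,BPS}. The discrete conformal class $\mathcal D(d_0)$ consists of the metrics reached from $d_0$ by finitely many vertex scalings, each on a triangulation that is Delaunay before and after the scaling.

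If $\Theta_i$ is the cone angle at $i$, the combinatorial curvature is $K_i=2\pi-\Theta_i$. The Gauss-Bonnet formula reads
\begin{equation}\label{GB}
\sum_iK_i=2\pi\chi(S)+\varepsilon\Area(S).
\end{equation}
We write $\U=\{u\in\R^V:\sum_iu_i=0\}$ in the PL case and $\U=\R^V$ in the PH case. Throughout, $K^*$ is as in Theorem \ref{thmE} or \ref{thmH}, so $K-K^*\in\U$. The standard inner product and norm are $\langle\cdot,\cdot\rangle$ and $|\cdot|$. The letter $C$ denotes positive constants that may change from line to line.

\subsection{Organization of the paper}
Section \ref{sec2} describes the conformal class and the Laplace operator, and defines the flow. Section \ref{sec3} proves Theorem \ref{thmE}, by arguments that hold in both geometries except for one step. Section \ref{sec4} supplies that step for PH metrics and proves Theorem \ref{thmH}. Section \ref{sec5} contains some remarks.

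\section{Conformal classes, discrete curvatures and discrete Laplace operators}\label{sec2}

\subsection{Delaunay cells of a conformal class}
For a triangle $\triangle ijk$ put
\[
q_k^{ij}=\frac{s_{ik}^2+s_{jk}^2-s_{ij}^2}{2s_{ik}s_{jk}}.
\]
In both geometries, a geodesic triangulation is Delaunay if and only if
\begin{equation}\label{del}
q_k^{ij}+q_l^{ij}\geq0
\end{equation}
for every edge $\{ij\}$, where $\triangle ijk$ and $\triangle ijl$ are the triangles on its two sides \cite{GLSW,GGLSW}. The following description of $\mathcal D(d_0)$ is contained in \cite[Sections 2--4]{GLSW} and \cite[Sections 2--3]{GGLSW}. It is based on Penner's cell decomposition \cite{Pe}, and its finiteness assertion is due to Akiyoshi \cite{Ak}.

\begin{theorem}\label{cells}
Let $d_0$ be a PL or PH metric on $(S,V)$. There is a bijection $u\mapsto d(u)$ from $\R^V$ to $\mathcal D(d_0)$, with $d(0)=d_0$, that has the following properties.
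\begin{enumerate}
\item[(a)] Only finitely many triangulations are Delaunay in some $d(u)$. Each such $\T$ carries positive constants $\sigma^\T_{ij}$ such that $\T$ is Delaunay in $d(u)$ if and only if the numbers $s_{ij}=\sigma^\T_{ij}e^{u_i+u_j}$ satisfy \eqref{del} on all edges. In that case these numbers give the edge lengths of $\T$ in $d(u)$.
\item[(b)] Each $d(u)$ has a Delaunay triangulation. Any two are joined, through Delaunay triangulations, by finitely many flips of diagonals in quadrilaterals inscribed in circles.
\end{enumerate}
\end{theorem}

From now on $\T$ ranges over the finite set in (a). We have
\[
\frac{2q_k^{ij}}{s_{ij}}=\frac{s_{jk}}{s_{ij}s_{ik}}+\frac{s_{ik}}{s_{ij}s_{jk}}-\frac{s_{ij}}{s_{ik}s_{jk}},
\]
and the three fractions on the right are constant multiples of $e^{-2u_i}$, $e^{-2u_j}$ and $e^{-2u_k}$. Hence
\begin{equation}\label{wall}
h^\T_{ij}(u):=\frac{q_k^{ij}+q_l^{ij}}{s_{ij}}=a\,e^{-2u_i}+a'e^{-2u_j}-b\,e^{-2u_k}-b'e^{-2u_l},
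\end{equation}
with positive constants $a,a',b,b'$ depending on $\T$ and the edge. We call the $h^\T_{ij}$ the \emph{wall functions}. The triangulation $\T$ is Delaunay in $d(u)$ exactly when $u$ lies in the closed cell
\[
\Omega_\T=\{u\in\R^V: h^\T_{ij}(u)\geq0\text{ for all edges }\{ij\}\text{ of }\T\},
\]
and these cells cover $\R^V$.

\subsection{Discrete Laplace operators}
Let $K(u)$ be the curvature of $d(u)$. Let $K^\T(u)$ be the curvature computed on $\T$ from the numbers $\sigma^\T_{ij}e^{u_i+u_j}$. It is analytic on the open set where the triangle inequalities hold. This set contains $\Omega_\T$, and $K^\T=K$ on $\Omega_\T$. Put $L^\T=\partial K^\T/\partial u$. The next lemma is known \cite{L,BS,BPS,GLSW,GGLSW}, and we include a proof.

\begin{lemma}\label{lap}
The map $K$ is $C^1$. Its Jacobian $L$ is locally Lipschitz and equals $L^\T$ on $\Omega_\T$. The matrix $L$ is symmetric, has image in $\U$, and is positive definite on $\U$.
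\end{lemma}

\begin{proof}
Consider a triangle with angles $\theta_1,\theta_2,\theta_3$, and index each side by the opposite corner. Put $Q_1=s_2^2+s_3^2-s_1^2$ and $q_1=Q_1/(2s_2s_3)$, and similarly for the other indices. In both geometries the cosine law is
\begin{equation}\label{cos}
\cos\theta_1=\frac{Q_1+2\varepsilon s_2^2s_3^2}{2s_2s_3c_2c_3}.
\end{equation}
The number $D=2s_2s_3c_2c_3\sin\theta_1$ satisfies $D^2=4s_2^2s_3^2c_1^2-Q_1^2$, which is symmetric in the indices. Set $w_i=Q_i/D$. Then
\begin{equation}\label{w}
w_1=\frac{q_1}{\sqrt{c_1^2-q_1^2}},\qquad w_2+w_3=\frac{2s_1^2}{D}>0.
\end{equation}
Differentiating \eqref{cos}, and using $\varepsilon s_2^2(1-\tau_2)=\tau_2$, gives
\begin{align*}
D\frac{\partial\theta_1}{\partial\log s_1}&=2s_1^2=Q_2+Q_3,\\
D\frac{\partial\theta_1}{\partial\log s_2}&=(Q_1+2\varepsilon s_2^2s_3^2)(1+\tau_2)-2s_2^2-4\varepsilon s_2^2s_3^2=-Q_3-\tau_2Q_2.
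\end{align*}
So when $u$ moves with velocity $f$,
\[
-\dot\theta_1=w_3\big[(f_1-f_2)+\tau_3(f_1+f_2)\big]+w_2\big[(f_1-f_3)+\tau_2(f_1+f_3)\big].
\]
Summing over all corners, we obtain
\begin{equation}\label{form}
\langle L^\T f,g\rangle=\sum_{\{ij\}}\omega_{ij}\big[(f_i-f_j)(g_i-g_j)+\tau_{ij}(f_i+f_j)(g_i+g_j)\big],
\end{equation}
where $\omega_{ij}$ is the sum of the two numbers $w$ belonging to the edge $\{ij\}$. Thus $L^\T$ is symmetric and has image in $\U$.

Let $u\in\Omega_\T$. By \eqref{w}, $w$ is an odd increasing function of $q$ for fixed $c$, so \eqref{del} gives $\omega_{ij}\geq0$. Suppose $\langle L^\T f,f\rangle=0$, and let $I\subset V$ be the set where $f$ is maximal. Then all edges from $I$ to $V\setminus I$ have weight zero. On the other hand, a triangle with corners in both sets has exactly two such sides, and their numbers $w$ have positive sum by \eqref{w}. So there is no such triangle, and $f$ is constant. In the PH case this constant is zero, since $\tau_{ij}>0$ and $\sum\omega_{ij}>0$ by \eqref{w}. Hence $L^\T(u)$ is positive definite on $\U$.

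Next consider a flip in an inscribed quadrilateral. A chord with central angle $\varphi$ has $s=\rho\sin(\varphi/2)$, where $\rho$ depends only on the circle. So in both geometries the numbers $q$ are the cosines of inscribed angles in a Euclidean circle. It follows that the number $q$ facing a side of the quadrilateral does not depend on the diagonal, and that the two numbers $q$ facing either diagonal have sum zero. The flip therefore exchanges two edges of weight zero and changes no other weight. By Theorem \ref{cells}(b), setting $L=L^\T$ on $\Omega_\T$ is consistent.

Finally, each $u$ has a neighborhood covered by the finitely many cells containing $u$. So $K$ is differentiable at $u$ with derivative $L(u)$, and
\[
\limsup_{v\to u}\frac{|L(v)-L(u)|}{|v-u|}\leq\max_{\T:\,u\in\Omega_\T}|DL^\T(u)|.
\]
The right side is locally bounded in $u$, so $L$ is locally Lipschitz.
\end{proof}

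The discrete Laplace operator is $\Delta=-L$. For PL metrics $w_i=\cot\theta_i$, and \eqref{form} is the usual cotangent formula.

\begin{definition}[\cite{ZX}]
The combinatorial Calabi flow with surgery for $K^*$ is the family $d(u(t))$, where
\begin{equation}\label{flow}
\frac{du}{dt}=X(u):=\Delta(K-K^*)=-L(u)\big(K(u)-K^*\big),\qquad u(0)=0.
\end{equation}
\end{definition}

While $u(t)\in\Omega_\T$, this is the Calabi flow on the fixed triangulation $\T$. When $\T$ ceases to be Delaunay it is changed by flips, which do not alter the metric. These flips are the surgeries.

\section{Euclidean combinatorial Calabi flow}\label{sec3}

Apart from Proposition \ref{coE}, all lemmas and propositions of this section are stated and proved for both PL and PH metrics.

\subsection{An estimate for cone angles}
For $u\in\R^V$ write $m=\min_iu_i$.

\begin{lemma}\label{angle}
There are constants $C_0$ and $C$, depending only on $d_0$, such that for every $\T$ and every $u\in\Omega_\T$:
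\begin{enumerate}
\item[(a)] every edge of $\T$ has an endpoint $i$ with $u_i\leq m+C_0$;
\item[(b)] $\Theta_i\leq Ce^{-(u_i-m)}$ for every $i\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are finitely many $\T$, so \eqref{wall} and $h^\T_{ij}\geq0$ give
\[
e^{-2u_k}\leq C\max(e^{-2u_i},e^{-2u_j})
\]
in every triangle $\triangle ijk$. In other words $\min(u_i,u_j)\leq u_k+C$. Hence the function $\{ij\}\mapsto\min(u_i,u_j)$ on edges changes by at most $C$ between two sides of a triangle. It equals $m$ on some edge. Since $S$ is connected and the number of edges is fixed, (a) follows.

By \eqref{cos}, $1-\cos\theta_1=\big(s_1^2-(s_2c_3-s_3c_2)^2\big)/(2s_2s_3c_2c_3)$. Since $\theta\leq\pi\sin(\theta/2)$ on $[0,\pi]$, the angle $\theta_i$ of $\triangle ijk$ satisfies
\begin{equation}\label{theta}
\theta_i^2\leq\frac{\pi^2}{4}\cdot\frac{s_{jk}^2}{s_{ij}s_{ik}c_{ij}c_{ik}}\leq Ce^{u_j+u_k-2u_i}.
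\end{equation}
If $u_i>m+C_0$, then $u_j,u_k\leq m+C_0$ by (a), so $\theta_i\leq Ce^{-(u_i-m)}$. If $u_i\leq m+C_0$, the same bound follows from $\theta_i<\pi$. Summing over the corners at $i$ gives (b).
\end{proof}

Put $\kappa=\min_i(2\pi-K_i^*)>0$. We have $K_i-K_i^*\geq\kappa-\Theta_i$, and $xe^{-x}\leq1$ for $x\geq0$. So Lemma \ref{angle}(b) gives, in both geometries,
\begin{equation}\label{osc}
\sum_i(K_i-K_i^*)(u_i-m)\geq\kappa\sum_i(u_i-m)-C.
\end{equation}

\begin{proposition}\label{coE}
In the PL case there are constants $\beta,C>0$ such that
\begin{equation}\label{co}
\langle K(u)-K^*,u\rangle\geq\beta|u|-C\qquad\text{for all }u\in\U.
\end{equation}
\end{proposition}

\begin{proof}
Since $\sum_i(K_i-K_i^*)=0$, the left sides of \eqref{osc} and \eqref{co} are equal. Also $u$ is the orthogonal projection of $(u_i-m)_{i\in V}$ to $\U$, so $|u|\leq\sum_i(u_i-m)$.
\end{proof}

\subsection{Long time existence and convergence}

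\begin{proposition}\label{conv}
Assume \eqref{co}. Then \eqref{flow} has a unique solution on $[0,\infty)$. It converges exponentially fast to a point $u^*$, and $u^*$ is the only point of $\U$ where $K=K^*$.
\end{proposition}

\begin{proof}
By Lemma \ref{lap}, $X$ is locally Lipschitz and takes values in $\U$. So there is a unique maximal solution, and it stays in $\U$. Since $L$ is symmetric, the function
\[
W(u)=\int_0^1\langle K(ru)-K^*,u\rangle\,dr
\]
has gradient $K-K^*$. By \eqref{co}, its radial derivative in $\U$ is at least $\beta/2$ wherever $|u|\geq2C/\beta$. So its sublevel sets in $\U$ are compact. Along the flow,
\[
\frac{dW}{dt}=-\langle L(K-K^*),K-K^*\rangle\leq0.
\]
Thus $u(t)$ stays in a compact set and exists for all time.

On this compact set the eigenvalues of $L|_\U$ are at least some $\lambda>0$, so
\[
\frac{d}{dt}|K-K^*|^2=-2|L(K-K^*)|^2\leq-2\lambda^2|K-K^*|^2.
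\]
Hence $K-K^*$ and $du/dt$ are $O(e^{-\lambda^2t})$. Therefore $u(t)=u^*+O(e^{-\lambda^2t})$ for some $u^*\in\U$, and $K(u^*)=K^*$. Finally, integrating $L$ along a segment gives $\langle K(u)-K(v),u-v\rangle>0$ for distinct $u,v\in\U$, which proves the uniqueness of $u^*$.
\end{proof}

\subsection{Finiteness of surgeries}
The next lemma concerns a curve that solves an analytic system up to an error controlled by the functions under study.

\begin{lemma}\label{ode}
Let $Y$ be a real analytic vector field near $0\in\R^p$ such that $Y(0)=0$ and all eigenvalues of $DY(0)$ are real. Let $g_1,\dots,g_r$ be real analytic functions near $0$. Let $z(t)$ be a $C^1$ curve defined for large $t$, and put $G(t)=\sum_i|g_i(z(t))|$. Suppose that for some $\gamma>0$,
\[
z(t)=O(e^{-\gamma t}),\qquad z'(t)=Y(z(t))+O\big(e^{-\gamma t}G(t)\big)\qquad(t\to\infty).
\]
If each $g_i(z(t))$ has arbitrarily large zeros, then $G(t)=0$ for all large $t$.
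\end{lemma}

\begin{proof}
Regard $Y$ as a derivation. For every analytic germ $f$ at $0$,
\begin{equation}\label{der}
\frac{d}{dt}f(z(t))=(Yf)(z(t))+O\big(e^{-\gamma t}G(t)\big).
\end{equation}

\emph{Step 1: each $(Y^kg_i)(z(t))$ decays faster than every exponential.}
Suppose $G=O(e^{-at})$ for some $a\geq0$, as is true for $a=0$. Put $b=a+\gamma/2$. We show that $(Y^kg_i)(z(t))=O(e^{-bt})$ for all $i$ and $k\geq0$. In particular $G=O(e^{-bt})$, so the argument can be repeated indefinitely.

Choose $N$ with $N\gamma\geq a+\gamma$, and let $Z$ be the column of all monomials in $z$ of degree less than $N$. Write $g_i=\ell_iZ+O(|z|^N)$ with a constant row $\ell_i$. Since $Y(0)=0$, the derivation $Y$ does not lower the order of vanishing at $0$. So there is a constant matrix $A$ with
\[
YZ=AZ+O(|z|^N),\qquad Y^kg_i=\ell_iA^kZ+O(|z|^N).
\]
The eigenvalues of $A$ are real. Indeed, in linear coordinates in which $DY(0)$ is triangular, $A$ is triangular for a suitable order of the monomials, and its diagonal entries are sums of eigenvalues of $DY(0)$.

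By \eqref{der}, $\frac{d}{dt}Z(z(t))=AZ(z(t))+O(e^{-(a+\gamma)t})$. Apply variation of constants, integrating from $\infty$ on the generalized eigenspaces with eigenvalue greater than $-(a+\gamma)$, and from a finite time on the others. This gives $Z(z(t))=e^{tA}\xi+O(e^{-bt})$ for a constant vector $\xi$. Therefore
\[
(Y^kg_i)(z(t))=P_i^{(k)}(t)+O(e^{-bt}),\qquad P_i(t)=\ell_ie^{tA}\xi.
\]
The function $P_i$ is a finite linear combination of terms $t^je^{\mu t}$ with $\mu$ real. If its leading term were not $O(e^{-bt})$, that term would dominate the error, and $g_i(z(t))$ would have no large zeros. So every term of $P_i$ is $O(e^{-bt})$, and the same is then true of every derivative $P_i^{(k)}$.

\emph{Step 2: they vanish.}
The ring of real analytic germs at $0$ is Noetherian. So for some $k_0\geq1$, every $Y^{k_0}g_i$ lies in the ideal generated by the germs $Y^kg_j$ with $k<k_0$ and $1\leq j\leq r$. Let $y(t)$ be the vector of values of these generators at $z(t)$. By \eqref{der}, $|y'|\leq C|y|$ for large $t$. For every large $t_1$ and all $t\geq t_1$, Gronwall's inequality gives
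\[
|y(t_1)|\leq e^{C(t-t_1)}|y(t)|.
\]
The right side tends to $0$ as $t\to\infty$ by Step 1. Hence $y(t_1)=0$, and so $G(t_1)=0$.
\end{proof}

We also use Hoffman's inequality \cite{Ho}: for finitely many linear forms $h_e$ on $\R^n$ there is a constant $C$ such that, for all $x\in\R^n$,
\begin{equation}\label{hoff}
\dist\big(x,\{h_e\geq0\text{ for all }e\}\big)\leq C\sum_e\max(-h_e(x),0).
\end{equation}

\begin{proposition}\label{fin}
Assume \eqref{co}. There are times $0=t_0<t_1<\dots<t_M=\infty$ such that the set of Delaunay triangulations of $d(u(t))$ is constant on each interval $(t_{\nu-1},t_\nu)$. Consequently the flow undergoes only finitely many surgeries.
\end{proposition}

\begin{proof}
We show that each wall function has constant sign ($+$, $0$ or $-$) along the flow as $t$ approaches any given $\bar t\in[0,\infty]$ from a given side. The times $t_\nu$ then exist by the compactness of $[0,\infty]$.

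Put $\bar u=u(\bar t)$, where $u(\infty)=u^*$. In what follows, $t$ is close to $\bar t$ and on the given side. Let $g_1,\dots,g_r$ be those wall functions, of all triangulations, whose zeros along the flow accumulate at $\bar t$ from that side. The other wall functions have constant nonzero sign. So it suffices to show that $G=\sum_i|g_i(u(t))|$ vanishes.

Choose $\T$ that is Delaunay at a sequence of such times tending to $\bar t$. Then $\bar u\in\Omega_\T$, and the wall functions of $\T$ that are not among the $g_i$ are positive at $u(t)$. Let $\delta(u)=\dist(u,\Omega_\T)$. The wall functions are linear in the coordinates $x_i=e^{-2u_i}$, which are bi-Lipschitz near $\bar u$. So \eqref{hoff} gives
\[
\delta(u(t))=O(G).
\]
Near $\bar u$, the matrix $L-L^\T$ is Lipschitz. It is the derivative of $K-K^\T$, and both vanish on $\Omega_\T$. Hence $L-L^\T=O(\delta)$ and $K-K^\T=O(\delta^2)$. Along the flow, the analytic field $X^\T=-L^\T(K^\T-K^*)$ therefore satisfies
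\begin{equation}\label{err}
\begin{aligned}
X-X^\T&=(L^\T-L)(K-K^*)+L^\T(K^\T-K)\\
&=O\big((|K-K^*|+\delta)\,G\big).
\end{aligned}
\end{equation}

If $\bar t=\infty$, take $z(t)=u(t)-u^*$ and $Y(z)=X^\T(u^*+z)$. Then $Y(0)=0$, and $DY(0)=-L(u^*)^2$ is symmetric. By Proposition \ref{conv}, the quantities $|z|$, $|K-K^*|$ and $\delta\leq|z|$ decay exponentially. By \eqref{err}, Lemma \ref{ode} applies and gives $G=0$.

If $\bar t<\infty$, write $t=\bar t\pm e^{-\eta}$ with $\eta\to\infty$, and take
\[
z(\eta)=\big(u(t)-\bar u,\ e^{-\eta}\big),\qquad Y(v,\rho)=\big(\mp\rho X^\T(\bar u+v),\ -\rho\big).
\]
Then $Y(0)=0$, the eigenvalues of $DY(0)$ are $0$ and $-1$, and $z=O(e^{-\eta})$. By \eqref{err}, $dz/d\eta=Y(z)+O(e^{-\eta}G)$. Again Lemma \ref{ode} gives $G=0$.

For the last assertion, note that a triangulation that is Delaunay somewhere in $(t_{\nu-1},t_\nu)$ is Delaunay on the whole interval and at its endpoints, because the cells are closed. So surgery occurs only at the times $t_0,\dots,t_{M-1}$. At each of them finitely many flips suffice, by Theorem \ref{cells}(b).
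\end{proof}

\begin{proof}[Proof of Theorem \ref{thmE}]
Combine Propositions \ref{coE}, \ref{conv} and \ref{fin}, and put $d^*=d(u^*)$. On the last triangulation the edge lengths converge exponentially fast together with $u(t)$. Adding a constant to $u$ rescales $d(u)$, so $d^*$ is unique up to scaling. For the last assertion take $K^*\equiv2\pi\chi(S)/n$. By \eqref{GB} this is the mean curvature of the vertices in $d_0$, so it is less than $2\pi$, and $\Delta K^*=0$ by \eqref{form}.
\end{proof}

\section{Hyperbolic combinatorial Calabi flow}\label{sec4}

It remains to prove \eqref{co} for PH metrics. Here $m=\min_iu_i$ must be controlled as well.

\begin{proposition}\label{coH}
Inequality \eqref{co} holds in the PH case.
\end{proposition}

\begin{proof}
Let $u\in\Omega_\T$. We first show that
\begin{equation}\label{two}
\sum_i\Theta_i\leq Ce^{-2m},\qquad \Area(S)\leq Ce^{2m}.
\end{equation}
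Since $c>s$, the first inequality in \eqref{theta} gives $\theta_i\leq Cs_{jk}/(s_{ij}s_{ik})\leq Ce^{-2u_i}$. This proves the first bound.

By Lemma \ref{angle}(a), every triangle has two corners at which $u\leq m+C_0$. The side joining them has length $l\leq2s\leq Ce^{2m}$. The area of a hyperbolic triangle is at most the length of any side. To see this, prolong another side beyond the opposite vertex to an ideal point, and place that point at $\infty$ in the upper half-plane. The triangle then lies in the region vertically above the given side. That region has area $\int|dx|/y\leq l$, where the integral is taken along the side. This proves the second bound.

Put $B=\sum_iK_i^*-2\pi\chi(S)>0$. By \eqref{GB} and the definition of $\kappa$,
\[
\sum_i(K_i-K_i^*)=\Area(S)-B,\qquad \sum_i(K_i-K_i^*)\geq\kappa-\sum_i\Theta_i.
\]
Use the first relation when $m\leq0$ and the second when $m\geq0$. By \eqref{two} and the boundedness of $|m|e^{-2|m|}$, in both cases
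\[
m\sum_i(K_i-K_i^*)\geq\min(B,\kappa)\,|m|-C.
\]
Adding this to \eqref{osc} gives \eqref{co}, since $|u|\leq\sum_i(u_i-m)+\sqrt n\,|m|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmH}]
Combine Propositions \ref{coH}, \ref{conv} and \ref{fin}. If $\chi(S)<0$ we may take $K^*=0$. All cone angles of the limit are then $2\pi$, so it is a hyperbolic metric on $S$.
\end{proof}

\section{Remarks and questions}\label{sec5}

Zhu-Xu \cite[Section 5]{ZX} asked whether the discrete uniformization theorems can be reproved by the Yamabe flow or the Calabi flow with surgery. The argument above does this for the Calabi flow, since the metric with curvature $K^*$ is produced as the limit.

The same argument applies to the fractional flows $du/dt=-L^\alpha(K-K^*)$, $\alpha\in\R$, of Wu-Xu \cite{WX}, which include the Yamabe flow at $\alpha=0$. The power is taken on $\U$, and it depends analytically on a positive definite operator. So $L^\alpha$ is locally Lipschitz, $(L^\T)^\alpha$ is analytic near $\Omega_\T$, and their difference is $O(\delta)$. In Proposition \ref{conv} the potential $W$ still decreases, and $L^2$ is replaced by the positive operator $L^{1+\alpha}$. In Proposition \ref{fin} the linearization at $u^*$ becomes $-L^{1+\alpha}$, which is still symmetric, and nothing else changes. Thus these flows also undergo only finitely many surgeries, as was expected in \cite{WX}.

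The proof of Lemma \ref{ode} gives no bound on the number of zeros, which leaves the following question.

\medskip
\noindent\textbf{Question.} Can the number of surgeries be bounded explicitly in terms of $d_0$ and $K^*$?

\begin{thebibliography}{99}

\bibitem{Ak} H. Akiyoshi, \emph{Finiteness of polyhedral decompositions of cusped hyperbolic manifolds obtained by the Epstein-Penner's method}, Proc. Amer. Math. Soc. 129 (2001), 2431--2439.

\bibitem{BL} A. I. Bobenko, C. O. R. Lutz, \emph{Decorated discrete conformal maps and convex polyhedral cusps}, arXiv:2305.10988.

\bibitem{BPS} A. I. Bobenko, U. Pinkall, B. Springborn, \emph{Discrete conformal maps and ideal hyperbolic polyhedra}, Geom. Topol. 19 (2015), 2155--2215.

\bibitem{BS} A. I. Bobenko, B. Springborn, \emph{A discrete Laplace-Beltrami operator for simplicial surfaces}, Discrete Comput. Geom. 38 (2007), 740--756.

\bibitem{Ca} T. Carleman, \emph{Application de la th\'eorie des \'equations int\'egrales lin\'eaires aux syst\`emes d'\'equations diff\'erentielles non lin\'eaires}, Acta Math. 59 (1932), 63--87.

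\bibitem{CL} B. Chow, F. Luo, \emph{Combinatorial Ricci flows on surfaces}, J. Differential Geom. 63 (2003), 97--129.

\bibitem{Ge} H. Ge, \emph{Combinatorial methods and geometric equations}, Ph.D. thesis, Peking University, 2012.

\bibitem{GGLSW} X. Gu, R. Guo, F. Luo, J. Sun, T. Wu, \emph{A discrete uniformization theorem for polyhedral surfaces II}, J. Differential Geom. 109 (2018), 431--466. Section numbers refer to arXiv:1401.4594.

\bibitem{GLSW} X. Gu, F. Luo, J. Sun, T. Wu, \emph{A discrete uniformization theorem for polyhedral surfaces}, J. Differential Geom. 109 (2018), 223--256. Section numbers refer to arXiv:1309.4175.

\bibitem{Ho} A. J. Hoffman, \emph{On approximate solutions of systems of linear inequalities}, J. Research Nat. Bur. Standards 49 (1952), 263--265.

\bibitem{L} F. Luo, \emph{Combinatorial Yamabe flow on surfaces}, Commun. Contemp. Math. 6 (2004), 765--780.

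\bibitem{NY} D. Novikov, S. Yakovenko, \emph{Trajectories of polynomial vector fields and ascending chains of polynomial ideals}, Ann. Inst. Fourier 49 (1999), 563--609.

\bibitem{Pe} R. C. Penner, \emph{The decorated Teichm\"uller space of punctured surfaces}, Comm. Math. Phys. 113 (1987), 299--339.

\bibitem{Pr} R. Prosanov, \emph{Ideal polyhedral surfaces in Fuchsian manifolds}, Geom. Dedicata 206 (2020), 151--179.

\bibitem{Sp} B. Springborn, \emph{Ideal hyperbolic polyhedra and discrete uniformization}, Discrete Comput. Geom. 64 (2020), 63--108.

\bibitem{Su} H. J. Sussmann, \emph{Bounds on the number of switchings for trajectories of piecewise analytic vector fields}, J. Differential Equations 43 (1982), 399--418.

\bibitem{Wu1} T. Wu, \emph{Finiteness of switches in discrete Yamabe flow}, Master's thesis, Tsinghua University, 2014.

\bibitem{Wu2} T. Wu, \emph{Flows of piecewise analytic vector fields in convex polytope decompositions}, arXiv:2312.01698.

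\bibitem{WX} T. Wu, X. Xu, \emph{Fractional combinatorial Calabi flow on surfaces}, arXiv:2107.14102.

\bibitem{ZX} X. Zhu, X. Xu, \emph{Combinatorial Calabi flow with surgery on surfaces}, arXiv:1806.02166.

\end{thebibliography}

\end{document}
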